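\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.7in, textwidth=6.7in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Hook length distributions]{Hook length distributions from the Hardy--Ramanujan formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin, Ono and Tsai used the saddle point method to show that, in a random partition of $n$, the number of hooks of length $t$ has a normal limit law, and the number of hooks of length divisible by $t$ has a shifted Gamma limit law. We give short real-variable proofs of both theorems, including the means and variances, starting from Han's generating functions and the classical asymptotic formula for $p(n)$. The normal law comes from Chebyshev's inequality, and the Gamma law from a telescoping sum. We also correct the published formula for the distribution function in the Gamma case.
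\end{abstract}

\maketitle

\section{Introduction and statement of results}

Limit laws for random partitions go back to Erd\H{o}s and Lehner \cite{EL}, who treated the number of parts. Fristedt \cite{Fristedt} later described the small and the large parts, and Goh and Schmutz \cite{GS} proved that the number of different part sizes is asymptotically normal. Griffin, Ono and Tsai \cite{GOT} established two limit laws for hook lengths, one of which contains the Goh--Schmutz theorem. Our purpose is to give simpler proofs of these two laws.

Let $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ be a partition of size $|\lambda|$, with conjugate $\lambda'$. The cell $(i,j)$ of its Young diagram has {\it hook length} $\lambda_i-j+\lambda'_j-i+1$. We write $Y_t(\lambda)$ for the number of cells of hook length $t$, and $\widehat Y_t(\lambda)$ for the number of cells whose hook length is divisible by $t$. Choosing $\lambda$ uniformly among the $p(n)$ partitions of $n$ gives random variables $Y_t(n)$ and $\widehat Y_t(n)$. Throughout, $t$ is fixed and implied constants may depend on it.

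The first result is Theorem 1.1 of \cite{GOT}, with sharper estimates for the mean $\mu_t(n)$ and the variance $\sigma_t^2(n)$ of $Y_t(n)$. Put $D_t(y;n):=\Prob(Y_t(n)\leq y)$.

\begin{theorem}\label{Thm1}
For each $t\geq1$, the following hold as $n\to\infty$.

\noindent
(1) We have
$$
\mu_t(n)=\frac{\sqrt{6n}}{\pi}-\frac t2+\frac{3}{\pi^2}+O(n^{-\frac12})
\qquad\text{and}\qquad
\sigma_t^2(n)=\frac{(\pi^2-6)\sqrt{6n}}{2\pi^3}+O(1).
$$

\noindent
(2) The variable $Y_t(n)$ is asymptotically normal. That is, for every real $x$,
$$
D_t\big(\mu_t(n)+\sigma_t(n)x;n\big)\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-y^2/2}\,dy.
$$
\end{theorem}

The proof in \cite{GOT} estimates a two-variable generating function on a circle, uniformly in the second variable. This involves Euler--Maclaurin expansions with dilogarithms, the location of a saddle point, three derivatives at that point, and bounds on the rest of the circle. We avoid all of these steps by using positivity. For $u>0$, the expectation $\E(1+u)^{Y_t(n)}$ is a combination of the ratios $p(n-s)/p(n)$ with {\it nonnegative} coefficients. It can therefore be read as an average over a random $s$, and a weak law of large numbers for $s$ is enough to evaluate it.

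\begin{example}
Four partitions of $4$ have one hook of length $2$, while $(2,2)$ has two. The combination in question is
$$
4(1+u)+(1+u)^2=p(4)+2u\cdot p(2)+(2u+u^2)\cdot p(0).
$$
\end{example}

\begin{remark}
Several ingredients have precedents. Sums of ratios $p(n-s)/p(n)$ appear in \cite{EL}, and Hirschhorn \cite{Hirschhorn} used them to find the mean and variance for $t=1$ (see \cite{GKW} for a general treatment of such moments). Our auxiliary random set is a Boltzmann model like the one in \cite{Fristedt}, although we never condition on its size. The approach is close in spirit to the work of Gao and Wormald \cite{GW}, who deduce normality from factorial moments of growing order.
\end{remark}

We turn to $\widehat Y_t(n)$, with mean $\widehat\mu_t(n)$, variance $\widehat\sigma_t^2(n)$ and distribution function $\widehat D_t(y;n):=\Prob(\widehat Y_t(n)\leq y)$. Let $X_{k,\theta}$ be a Gamma variable, with density $x^{k-1}e^{-x/\theta}/(\Gamma(k)\theta^k)$ on $x>0$. Let $\gamma(k;y):=\int_0^yx^{k-1}e^{-x}dx$ for $y>0$, and $\gamma(k;y):=0$ for $y\leq0$. The next result is Theorem 1.2 of \cite{GOT}, which is stated there for $t\geq4$, with a correction to part (2).

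\begin{theorem}\label{Thm2}
Let $t\geq2$, $k:=(t-1)/2$ and $\theta:=\sqrt{2/(t-1)}$. The following hold as $n\to\infty$.

\noindent
(1) In distribution and with all moments, we have
$$
\frac{\pi t}{\sqrt{3(t-1)n}}\left(\frac nt-\widehat Y_t(n)\right)\longrightarrow X_{k,\theta}.
$$
In particular, $\widehat\mu_t(n)=\frac nt-\frac{(t-1)\sqrt{6n}}{2\pi t}+o(\sqrt n)$ and $\widehat\sigma_t^2(n)\sim\frac{3(t-1)n}{\pi^2t^2}$. For $t\geq4$, the approximating variable $\frac nt-\frac{\sqrt{3(t-1)n}}{\pi t}X_{k,\theta}$ has mode $\frac nt-\frac{(t-3)\sqrt{6n}}{2\pi t}$, and the ratio of any mode of $\widehat Y_t(n)$ to this number tends to $1$.

\smallskip
\noindent
(2) For every real $x$, we have
$$
\widehat D_t\big(\widehat\mu_t(n)+\widehat\sigma_t(n)x;n\big)\longrightarrow1-\frac{\gamma(k;k-\sqrt k\,x)}{\Gamma(k)}.
$$
\end{theorem}

\begin{remark}
The limit in (2) is printed in \cite{GOT} as $\gamma(k;k+\sqrt k\,x)/\Gamma(k)$, which is the distribution function of the reflected law. That formula is incompatible with (1). Indeed, if $x>\sqrt k$, then $\widehat\mu_t(n)+\widehat\sigma_t(n)x$ eventually exceeds $n/t\geq\widehat Y_t(n)$, and so the limit must be $1$. As in \cite{GOT}, the second term of the mode is read off from the Gamma density. We make no second-order claim about the mode of the discrete variable.
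\end{remark}

\begin{example}
For $t=11$ and $x=0$, the limit in (2) is $\frac{523}{8}e^{-5}=0.4404\dots$. The reflected formula gives $0.5595\dots$.
\end{example}

The number $|\lambda|-t\widehat Y_t(\lambda)$ is the size of the $t$-core of $\lambda$. In that language, the Gamma law was found by Lulov and Pittel \cite{LP}, and it was proved more simply by Ayyer and Sinha \cite{AS}. Lang, Wan and Xu \cite{LWX} extended the formulation in \cite{GOT} to $t=2,3$ by means of characteristic functions. The closest proof to ours is that of Ayyer and Sinha, and we begin from the same exact formula for the distribution. They go on to count $t$-cores as lattice points in a ball, and they invoke Meinardus's theorem to count $t$-tuples of partitions. We need neither count. Only ratios matter, and the shape parameter appears as the sum $\frac0t+\frac1t+\dots+\frac{t-1}t$.

Section~\ref{NutsAndBolts} records the generating functions and proves three estimates for ratios. Section~\ref{Proofs} combines them with Curtiss's continuity theorem to obtain Theorems~\ref{Thm1} and \ref{Thm2}. No result of \cite{GOT} is used.

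\section{Nuts and Bolts}\label{NutsAndBolts}

Let $P(q):=\prod_{j\geq1}(1-q^j)^{-1}$, and define
$$
\sum_{m\geq0}p_t(m)q^m:=P(q)^t,\qquad C(q)=\sum_{m\geq0}a_t(m)q^m:=\frac{P(q)}{P(q^t)^t}.
$$
We set $p(m)=p_t(m)=0$ for $m<0$. Like \cite{GOT}, we start from two identities of Han (Theorem 1.4 and Corollary 5.1 of \cite{Han}):
\begin{align}
\sum_\lambda q^{|\lambda|}(1+u)^{Y_t(\lambda)}&=P(q)\prod_{j\geq1}(1+uq^{tj})^t,\label{Han1}\\
\sum_\lambda q^{|\lambda|}T^{\widehat Y_t(\lambda)}&=C(q)P(Tq^t)^t.\label{Han2}
\end{align}
Taking $T=0$ in \eqref{Han2} shows that $a_t(m)\geq0$. The only asymptotic result that we quote is the Hardy--Ramanujan formula \cite{HR}, in the form
\begin{equation}\label{HR}
\log p(n)=2c\sqrt n-\log(4\sqrt3\,n)+\frac{\kappa}{\sqrt n}+O\left(\frac1n\right),\qquad c:=\frac{\pi}{\sqrt6}.
\end{equation}
This is the expansion of the first term of their series. The value $\kappa=-\frac1{2c}-\frac c{24}$ plays no role. We use the notation
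$$
\beta=\beta_n:=\frac c{\sqrt n}=\frac{\pi}{\sqrt{6n}},\qquad
\rho_n(s):=\frac{p(n-s)}{p(n)},\qquad
g(x):=\frac{1}{c^2}\left(x-\frac{x^2}4\right).
$$

The first proposition is all that Theorem~\ref{Thm1} requires.

\begin{prop}\label{Ratio}
For integers $n\geq1$ and $s\geq0$, put $x:=\beta s$ and write $\rho_n(s)=e^{-x}R_n(s)$.

\noindent
(1) There is an absolute constant $K\geq 1$ such that $0\leq R_n(s)\leq K$.

\noindent
(2) If $s\leq n/2$, then $\log R_n(s)=\beta g(x)+O(\beta^2(1+x^3))$.

\noindent
(3) If $n\geq4$, then $R_n(s)=1+\beta g(x)+O(\beta^2(1+x^4))$ for all $s$.
\end{prop}

The other two propositions concern the two factors in \eqref{Han2}.

\begin{prop}\label{Tuples}
Let $t\geq2$ and $N:=\lfloor n/t\rfloor$. As $n\to\infty$, uniformly in integers $j\geq0$, we have
$$
\frac{p_t(N-j)}{p_t(N)}=e^{-t\beta j}+o\big(e^{-\beta j/2}\big).
$$
\end{prop}

\begin{prop}\label{Cores}
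Let $t\geq2$ and $k:=(t-1)/2$, and fix $y>0$ and an integer $\ell$. As $x\to0^+$, we have
$$
t\sum_{m\equiv\ell\ (\mathrm{mod}\ t)}a_t(m)e^{-xym}\sim C(e^{-xy})\sim y^{-k}C(e^{-x}).
$$
\end{prop}

\subsection{Proof of Proposition~\ref{Ratio}}
Put $y:=s/n=\beta x/c^2$, so that $x=c\sqrt n\,y$.

(1) We may assume that $s\leq n$. By \eqref{HR}, we have $p(m)\asymp e^{2c\sqrt m}/(m+1)$ for all $m\geq0$. Since $\sqrt{1-y}\leq1-y/2-y^2/8$, it follows that
$$
R_n(s)\ll\frac{n+1}{n-s+1}\,e^{-c\sqrt n\,y^2/4}.
$$
The right side is at most $2$ if $y\leq1/2$, and at most $(n+1)e^{-c\sqrt n/16}=O(1)$ otherwise.

(2) For $y\leq1/2$, formula \eqref{HR} gives
$$
\log R_n(s)=\frac{2c^2}{\beta}\left(\sqrt{1-y}-1+\frac y2\right)-\log(1-y)+O(\beta y+\beta^2).
$$
The first term is $-\beta x^2/(4c^2)+O(\beta^2x^3)$, and $-\log(1-y)=\beta x/c^2+O(\beta^2x^2)$.

(3) If $\beta x^2\leq1$, then $s\leq\beta^{-3/2}\leq n/2$. In this case (2) shows that $\log R_n(s)\ll\beta(1+x^2)\ll1$, and we exponentiate (2) using $e^z=1+z+O(z^2)$. If $\beta x^2>1$, then each of $R_n(s)$, $1$ and $\beta g(x)$ is $O(\beta^2x^4)$, the first by (1). \qed

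\subsection{Proof of Proposition~\ref{Tuples}}
Choose uniformly one of the $p_t(N)$ ordered $t$-tuples of partitions of total size $N$, and let $M$ be the size of its first member. Then
\begin{equation}\label{Average}
\frac{p_t(N-j)}{p_t(N)}=\sum_{m=0}^N\frac{p(m)p_{t-1}(N-m)}{p_t(N)}\cdot\frac{p(m-j)}{p(m)}=\E\,\rho_M(j).
\end{equation}
By \eqref{HR}, the number of tuples with sizes $(Ny_1,\dots,Ny_t)$ is $\exp(2c\sqrt N\sum_i\sqrt{y_i}+O(\log N))$. There are at most $(N+1)^t$ size vectors, and on the simplex $\sum_iy_i=1$ the continuous function $\sum_i\sqrt{y_i}$ has its only maximum at $(1/t,\dots,1/t)$. Comparison with a vector of nearly equal sizes shows that $M/N\to1/t$ in probability. Hence $\beta_M/\beta\to t$ in probability.

Fix $B>0$. Proposition~\ref{Ratio}~(2) now shows that $\max_{j\leq B/\beta}|\rho_M(j)-e^{-t\beta j}|\to0$ in probability. This maximum is bounded, so \eqref{Average} equals $e^{-t\beta j}+o(1)$ uniformly for $\beta j\leq B$.

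Since $M\leq n$, Proposition~\ref{Ratio}~(1) gives $\rho_M(j)\leq Ke^{-\beta j}$ for all $j$ (trivially so if $M=0$). For $\beta j>B$, it follows that \eqref{Average} differs from $e^{-t\beta j}$ by at most $Ke^{-B/2}e^{-\beta j/2}$. Let $n\to\infty$, and then let $B\to\infty$. \qed

\subsection{Proof of Proposition~\ref{Cores}}
Let $\zeta\neq1$ be a $t$th root of unity. Replacing $q$ by $\zeta q$ does not change $P(q^t)$, and so as $q\to1^-$ we have
$$
\frac{|C(\zeta q)|}{C(q)}=\prod_{j\geq1}\frac{1-q^j}{|1-\zeta^jq^j|}\leq\frac{1-q}{|1-\zeta q|}\longrightarrow0.
$$
Since $t\sum_{m\equiv\ell}a_t(m)q^m=\sum_{\zeta^t=1}\zeta^{-\ell}C(\zeta q)$, the first relation follows.

For the second, let $h(z):=z/(e^z-1)=\frac z2\coth\frac z2-\frac z2$, so that $h(0)=1$ and $h(\infty)=0$. This function is convex, because $(z\coth z)''=2(z\coth z-1)/\sinh^2z>0$. Logarithmic differentiation of the product for $C$ gives
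$$
L(x):=-x\frac{d}{dx}\log C(e^{-x})=\sum_{b=0}^{t-1}\sum_{j\geq1}\big(h((tj-b)x)-h_j\big),\qquad h_j:=h(tjx).
$$
By convexity, we have
$$
\frac bt\,(h_j-h_{j+1})\leq h((tj-b)x)-h_j\leq\frac bt\,(h_{j-1}-h_j).
$$
Both bounds telescope in $j$, and $\sum_{b=0}^{t-1}b/t=k$. Thus $k\,h(tx)\leq L(x)\leq k$, and therefore
$$
\log\frac{C(e^{-xy})}{C(e^{-x})}=-\int_1^yL(xv)\,\frac{dv}v\longrightarrow-k\log y,
$$
as required. \qed

\section{Proofs of Theorems~\ref{Thm1} and \ref{Thm2}}\label{Proofs}

Curtiss's theorem \cite{Curtiss} states that if $\E e^{rZ_n}\to\E e^{rZ}$ for all $r$ in a neighborhood of $0$, these expectations being finite, then $Z_n\to Z$ in distribution. All moments then converge as well, since $|z|^m\ll_{m,r}e^{rz}+e^{-rz}$ for $r\neq0$ shows that the moments of each order are bounded. Mukherjea, Rao and Suen \cite{MRS} observed that convergence in distribution does not require the interval to contain $0$. We include a proof.

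\begin{lemma}\label{OneSided}
Suppose that $\E e^{rZ_n}$ and $\E e^{rZ}$ are finite, and that $\E e^{rZ_n}\to\E e^{rZ}$, for every $r>0$. Then $Z_n\to Z$ in distribution.
\end{lemma}

\begin{proof}
Let $\nu_n(dz):=e^z\,\Prob(Z_n\in dz)/\E e^{Z_n}$, and define $\nu$ from $Z$ in the same way. The moment generating functions of these probability measures converge for $|r|<1$, so $\nu_n\to\nu$ weakly by Curtiss's theorem. For every continuous $f$ of compact support, we obtain
$\E f(Z_n)=\E e^{Z_n}\int f(z)e^{-z}\,\nu_n(dz)\to\E f(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Write $Y:=Y_t(n)$. Let $w_1\leq w_2\leq\cdots$ list the positive multiples of $t$, each repeated $t$ times. Put $x_i:=\beta w_i$ and $w(S):=\sum_{i\in S}w_i$. Comparing coefficients of $q^n$ in \eqref{Han1} gives
\begin{equation}\label{Key}
\E(1+u)^Y=\sum_Su^{|S|}\rho_n(w(S)),
\end{equation}
where $S$ runs over the finite sets of positive integers. If $f(x)$ is a polynomial times $e^{-ax}$ with $a>0$, then $f$ has bounded variation on $[0,\infty)$, and so we have the Riemann sum estimate
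\begin{equation}\label{Riemann}
\sum_if(x_i)=t\sum_{j\geq1}f(t\beta j)=\frac1\beta\int_0^\infty f(x)\,dx+O_f(1).
\end{equation}

\smallskip
\noindent
{\it The limit law.} Fix $r>0$, on which constants may now depend, and take
$$
u:=e^{r\sqrt\beta}-1=r\sqrt\beta+\tfrac12r^2\beta+O(\beta^{3/2}).
$$
Form a random set $\mathcal S$ by including each $i$ independently with probability $ue^{-x_i}/(1+ue^{-x_i})$. These probabilities have a finite sum, so $\mathcal S$ is almost surely finite. It equals a given $S$ with probability $u^{|S|}e^{-\beta w(S)}/\Pi$, where $\Pi:=\prod_i(1+ue^{-x_i})$. With $W:=w(\mathcal S)$, identity \eqref{Key} becomes
\begin{equation}\label{Factor}
\E e^{r\sqrt\beta\,Y}=\Pi\cdot\E R_n(W).
\end{equation}
For the first factor, \eqref{Riemann} and $\log(1+z)=z-z^2/2+O(z^3)$ give
$$
\log\Pi=\frac u\beta-\frac{u^2}{4\beta}+O\left(u+\frac{u^3}\beta\right)=\frac r{\sqrt\beta}+\frac{r^2}4+o(1).
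$$
For the second factor, put $V:=\beta W=\sum_{i\in\mathcal S}x_i$. By independence and \eqref{Riemann},
$$
\E V=(u+O(u^2))\sum_ix_ie^{-x_i}\sim\frac r{\sqrt\beta},\qquad
\Var V\leq u\sum_ix_i^2e^{-x_i}\ll\frac1{\sqrt\beta}.
$$
Chebyshev's inequality shows that $\sqrt\beta\,V\to r$ in probability. In particular, $W$ has order $n^{3/4}$, so $\Prob(W\leq n/2)\to1$. Moreover, $\beta g(V)\to-r^2/(4c^2)$ and $\beta^2V^3\to0$ in probability. By Proposition~\ref{Ratio}~(2), we have $R_n(W)\to e^{-r^2/(4c^2)}$ in probability. Since $0\leq R_n\leq K$, the expectation $\E R_n(W)$ has the same limit. Thus \eqref{Factor} yields
$$
\E e^{r\sqrt\beta\,(Y-1/\beta)}\longrightarrow e^{\tau^2r^2/2},\qquad\text{where}\quad\tau^2:=\frac12-\frac1{2c^2}=\frac{\pi^2-6}{2\pi^2}.
$$
This holds for every $r>0$. By Lemma~\ref{OneSided}, we have the convergence in distribution
\begin{equation}\label{CLT}
\sqrt\beta\,(Y-1/\beta)\longrightarrow\mathcal N(0,\tau^2).
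\end{equation}

\smallskip
\noindent
{\it The mean and variance.} The coefficients of $u$ and $u^2$ in \eqref{Key} give $\E Y=\sum_i\rho_n(w_i)$ and $\E\,Y(Y-1)=\sum_{i\neq j}\rho_n(w_i+w_j)$. By Proposition~\ref{Ratio}~(3) and \eqref{Riemann},
$$
\E Y=\frac t{e^{t\beta}-1}+\int_0^\infty g(x)e^{-x}\,dx+O(\beta)=\frac1\beta-\frac t2+\frac1{2c^2}+O(\beta).
$$
We also have
$$
\Var Y=\sum_i\big(\rho_n(w_i)-\rho_n(2w_i)\big)+\sum_{i,j}\big(\rho_n(w_i+w_j)-\rho_n(w_i)\rho_n(w_j)\big).
$$
The same two estimates show that the first sum is $1/(2\beta)+O(1)$. Since $g(x+y)-g(x)-g(y)=-xy/(2c^2)$, the $(i,j)$ term of the second sum is
$$
e^{-x_i-x_j}\left(-\frac{\beta x_ix_j}{2c^2}+O\big(\beta^2(1+x_i^4)(1+x_j^4)\big)\right).
$$
By \eqref{Riemann}, these terms add up to $-1/(2c^2\beta)+O(1)$. Hence $\Var Y=\tau^2/\beta+O(1)$, which completes the proof of (1). Finally, $\sqrt\beta\,(\mu_t(n)-1/\beta)\to0$ and $\sqrt\beta\,\sigma_t(n)\to\tau$, so (2) follows from \eqref{CLT}.
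\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Write $n=tN+\ell$ with $0\leq\ell<t$, and put $Z_n:=\beta(n-t\widehat Y_t(n))$. By \eqref{Han2}, this variable takes the values $\beta m$, where $m=\ell+tj$ and $j\geq0$, with probabilities $a_t(m)p_t(N-j)/p(n)$. Therefore
$$
\E e^{rZ_n}=\frac{A_n(r)}{A_n(0)},\qquad\text{where}\quad
A_n(r):=\sum_{\substack{m=\ell+tj\\ j\geq0}}a_t(m)\,e^{r\beta m}\,\frac{p_t(N-j)}{p_t(N)}.
$$
Let $\delta:=1/(2t)$ and fix $r<\delta$. Since $\beta\ell\to0$, Proposition~\ref{Tuples} says that the last fraction is $e^{-\beta m}+o(e^{-\delta\beta m})$, uniformly in $m$. Using $a_t(m)\geq0$, and then Proposition~\ref{Cores} for each of the $t$ possible values of $\ell$, we find that
$$
A_n(r)=\sum_{m\equiv\ell\ (\mathrm{mod}\ t)}a_t(m)e^{-(1-r)\beta m}+o\big(C(e^{-(\delta-r)\beta})\big)
=\left(\frac{(1-r)^{-k}}t+o(1)\right)C(e^{-\beta}).
$$
Hence $\E e^{rZ_n}\to(1-r)^{-k}=\E e^{rX_{k,1}}$ for all $r<\delta$. By Curtiss's theorem, $Z_n\to X_{k,1}$ in distribution and with all moments.

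The variable $X_{k,1}$ has mean $k$, variance $k$, and mode $k-1$ when $k>1$. It has the same law as $\sqrt k\,X_{k,\theta}$. Since
$$
\widehat Y_t(n)=\frac nt-\frac{\sqrt{6n}}{\pi t}\,Z_n,
$$
we obtain the limit law, the mean, the variance, and the mode of the approximating variable in (1). A mode of $\widehat Y_t(n)$ itself has probability at least $1/(n+1)$, whereas $\Prob(Z_n\geq z)\ll e^{-\delta z/2}$ by Markov's inequality. Every such mode is therefore $n/t+O(\sqrt n\log n)$, which finishes the proof of (1).

For (2), the event $\widehat Y_t(n)\leq\widehat\mu_t(n)+\widehat\sigma_t(n)x$ is the event $Z_n\geq\E Z_n-x\sqrt{\Var Z_n}$. The threshold tends to $k-\sqrt k\,x$, and $X_{k,1}$ has the continuous distribution function $\gamma(k;\cdot)/\Gamma(k)$. This gives the stated limit.
\end{proof}

\begin{remark}
Both limit laws are continuous, so part (2) of each theorem still holds when the exact mean and variance are replaced by their asymptotic expressions. Also, the full precision of \eqref{HR} is needed only for Theorem~\ref{Thm1}~(1). The weaker statement that $p(n)\sim Ae^{2c\sqrt n}/n$ for some $A>0$, which Erd\H{o}s \cite{Erdos} proved by elementary means, gives Proposition~\ref{Ratio}~(1), and it gives Proposition~\ref{Ratio}~(2) with an extra error $o(1)$. That suffices for \eqref{CLT} and for all of Theorem~\ref{Thm2}.
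\end{remark}

\end{document}
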